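\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\algA}{\mathbf{A}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\va}{\vect a}
\newcommand{\vb}{\vect b}
\newcommand{\vw}{\vect w}
\newcommand{\vz}{\vect z}
\DeclareMathOperator{\Sg}{Sg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the dimension bound for cube terms in finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazda and Zhuk proved that if a finite algebra $\algA$ with basic operations
of arity at most $m$ has a cube term, then it has one of dimension $m|A|^3$.
We give a short proof of this theorem from the definitions. It needs neither
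edge terms nor a structural description of the relations that obstruct cube
terms: we show directly that a minimal obstruction of large dimension can be
lengthened by one coordinate. We also recover the sharper bound for idempotent
algebras and the \textsf{EXPTIME} algorithm for recognizing cube terms.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to explain, by a short argument, why a finite algebra
cannot have cube terms in very high dimensions only. Cube terms characterize
the finite algebras with few subpowers~\cite{BIMMVW}, a class that is important
for the Constraint Satisfaction Problem~\cite{IMMVW}. The existence of a cube
term of a given dimension can be tested by a finite computation, so the
difficulty in recognizing these algebras is to know at which dimension to stop.

For idempotent algebras, Markovi\'c, Mar\'oti and McKenzie~\cite{MMM}
characterized the absence of cube terms by means of cube term blockers, and
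Kearnes and Szendrei~\cite{KS} gave a sharp bound on the dimension in terms of
the signature. Without idempotence, Mar\'oti~\cite{Maroti} showed that the
related problem for near unanimity terms is decidable. Kazda and
Zhuk~\cite{KZ} then proved that dimension $m|A|^3$ always suffices, where $m$
is the largest arity of a basic operation. This is Theorem~\ref{thmMain} below.

The only earlier proof of this theorem known to us is the one
in~\cite[Sections~3 and~6]{KZ}. It uses a local-to-global theorem of
Horowitz~\cite{Horowitz} and the equivalence of cube and edge
terms~\cite{BIMMVW} to produce a minimal obstruction, called an elusive
relation. It then shows that this relation is a ``sponge'', that is, a union
of ``blobs'' specified by the values allowed and required in each block of
coordinates. Finally, it stretches all the blobs to obtain obstructions of
higher arity.

Our proof differs in two ways. First, we let an obstruction carry extra
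coordinates that do not count towards its dimension, which makes edge terms
unnecessary. Second, we never describe the obstruction. We define the longer
relation from the shorter one by deleting a coordinate, and its compatibility
follows from a single implication (Lemma~\ref{lemCopy}), which replaces the
theory of blobs and sponges. The proof is complete at the end of
Section~\ref{secGeneral} and quotes no outside result.

We would like to be clear about what is borrowed. The plan of taking a minimal
elusive relation and lengthening a block of at least $m|A|$ coordinates is due
to Kazda and Zhuk. So is the idea of playing minimality against a map that
duplicates coordinates: Lemma~\ref{lemCopy} is distilled from their proof that
a minimal elusive relation contains blobs. Lemma~\ref{lemLocal} is a form of
the local-to-global principle of~\cite{MMM,Horowitz}, and we include the usual
kind of induction to keep the paper self-contained. Sections~\ref{secIdemp}
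and~\ref{secAlg} are complements. The first reproves the idempotent bound
of~\cite{KZ}, and the second derives their algorithmic consequences.

\section{Preliminaries}

Throughout, $\algA$ is a finite algebra with universe $A$, and
$[n]=\{1,\dots,n\}$. Tuples are printed in bold, the $i$-th entry of $\va$ is
$a_i$, and juxtaposition denotes concatenation. Operations act on tuples
coordinatewise. A relation $R\subseteq A^n$ is \emph{compatible} if it is a
subuniverse of $\algA^n$, and $\Sg(E)$ is the subuniverse generated by $E$. An
operation $t$ is \emph{idempotent} if $t(x,\dots,x)=x$ for all $x\in A$.

For $\va,\vb\in A^n$ and $I\subseteq[n]$, let $\chi_I(\va,\vb)$ be the tuple
that agrees with $\vb$ on $I$ and with $\va$ elsewhere. A \emph{cube term of
dimension} $d\geq1$ is a $(2^d-1)$-ary term operation $t$ such that
\[
  t(\chi_I(\va,\vb)\colon\emptyset\neq I\subseteq[d])=\va
  \qquad\text{for all }\va,\vb\in A^d .
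\]
Taking $\va=\vb$ shows that cube terms are idempotent.

We will use the following identity twice. If $t$ is any operation,
$\vect q=t(\chi_{J_1}(\va,\vb),\dots,\chi_{J_r}(\va,\vb))$ and
$\vect c=t(\vb,\dots,\vb)$, then
\begin{equation}\label{eqFlip}
  \chi_I(\vect q,\vect c)
  =t(\chi_{I\cup J_1}(\va,\vb),\dots,\chi_{I\cup J_r}(\va,\vb)).
\end{equation}
Indeed, both sides agree with $\vect c$ on $I$ and with $\vect q$ elsewhere.

\begin{definition}
Let $1\leq d\leq n$. A relation $R\subseteq A^n$ is \emph{$d$-elusive} if there
are $\va,\vb\in A^n$, called \emph{witnesses}, such that $\va\notin R$ and
$\chi_I(\va,\vb)\in R$ for all nonempty $I\subseteq[d]$.
\end{definition}

The elusive relations of~\cite{KZ} are the case $d=n$. Note that a $d$-elusive
relation is also $e$-elusive whenever $1\leq e\leq d$.

\begin{observation}\label{obsBlock}
If $\algA$ has a cube term of dimension $d$, then no compatible relation is
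$d$-elusive.
\end{observation}

\begin{proof}
The cube term sends the tuples $\chi_I(\va,\vb)$, $\emptyset\neq I\subseteq[d]$,
to $\va$. This holds in the first $d$ coordinates by definition, and in the
others by idempotence.
\end{proof}

\section{Cube terms and elusive relations}

The converse of Observation~\ref{obsBlock} holds as well.

\begin{lemma}\label{lemLocal}
If no compatible relation is $d$-elusive, then $\algA$ has a cube term of
dimension $d$.
\end{lemma}

\begin{proof}
Let $\va,\vb\in A^n$, let $X_1,\dots,X_d\subseteq[n]$ be disjoint and nonempty,
and put $X_I=\bigcup_{i\in I}X_i$. Let $R$ be the closure of
$\{\chi_{X_I}(\va,\vb)\colon\emptyset\neq I\subseteq[d]\}$ under the idempotent
term operations of $\algA$. We show that $\va\in R$, for all such data, by
induction on $|X_1|+\dots+|X_d|$. This suffices: if the pairs $(a_j,b_j)$,
$j\in X_i$, exhaust $A^2$ for every $i$, then the operation that produces $\va$
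is a cube term of dimension $d$.

Suppose first that all $X_i$ are singletons, say $X_i=\{i\}$. Let $\vect e$
list the elements of $A$. The compatible relation generated by the tuples
$\chi_I(\va,\vb)\vect e$, $\emptyset\neq I\subseteq[d]$, is not $d$-elusive, so
it contains $\va\vect e$. The term operation that produces this tuple fixes
$\vect e$, so it is idempotent and $\va\in R$.

Otherwise, say $|X_1|\geq2$, and pick $p\in X_1$. Induction for the sets
$X_1\setminus\{p\},X_2,\dots,X_d$ gives an idempotent term operation $t$ such
that
\[
  \va'=t(\chi_{X_I}(\va,\vb)\colon\emptyset\neq I\subseteq[d])
\]
agrees with $\va$ outside $p$. By~\eqref{eqFlip} and $t(\vb,\dots,\vb)=\vb$, we
have $\chi_{X_J}(\va',\vb)\in R$ for all $J\subseteq\{2,\dots,d\}$. Also
$\chi_{X_J}(\va,\vb)\in R$ for all nonempty such $J$. Together, these tuples are
the generators that belong to the sets $\{p\},X_2,\dots,X_d$ and the pair
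$\va,\vb'$, where $\vb'$ is $\vb$ with its $p$-th entry changed to $a'_p$. A
second use of the induction hypothesis gives $\va\in R$.
\end{proof}

\section{The bound for general algebras}\label{secGeneral}

Let $m\geq1$ bound the arities of the basic operations of $\algA$. In the next
two lemmas, $R\subseteq A^n$ is inclusion minimal among compatible $d$-elusive
relations, and $\va,\vb$ are its witnesses. By minimality,
\[
  R=\Sg(\chi_I(\va,\vb)\colon\emptyset\neq I\subseteq[d]).
\]
We will compare $R$ with the relation generated by the whole cube,
\[
  Q=\Sg(\chi_I(\va,\vb)\colon I\subseteq[d]).
\]

\begin{lemma}\label{lemCopy}
Suppose that $d\geq2$ and $(a_1,b_1)=(a_2,b_2)$. Let $u,v\in A$ and
$\vw\in A^{n-2}$. If $uv\vw\in Q$ and $uu\vw\in R$, then $uv\vw\in R$.
\end{lemma}

\begin{proof}
Consider the compatible relation
\[
  S=\{xy\vz\in R\colon xx\vz\in R\}.
\]
It contains $\chi_I(\va,\vb)$ for every $I\subseteq[d]$ other than $\emptyset$
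and $\{2\}$. It does not contain $\chi_{\{2\}}(\va,\vb)$, because $\va\notin R$.
Thus $S\subsetneq R$, and so $S$ is not $d$-elusive.

Write $\vect q=uv\vw$ as $t(\chi_J(\va,\vb)\colon J\subseteq[d])$ for a term
operation $t$, and let $\vect c=t(\vb,\dots,\vb)$. By~\eqref{eqFlip}, the tuple
$\chi_I(\vect q,\vect c)$ lies in $R$ for every nonempty $I\subseteq[d]$, and it
lies in $S$ if moreover $I\neq\{2\}$. The remaining tuple
$\chi_{\{2\}}(\vect q,\vect c)=uc_2\vw$ lies in $S$ too, since $uu\vw\in R$. As
$S$ is not $d$-elusive, we get $\vect q\in S\subseteq R$.
\end{proof}

We can now add a coordinate to any long block of equal pairs.

\begin{lemma}\label{lemLengthen}
Suppose that $(a_1,b_1)=\dots=(a_s,b_s)$, where $m|A|\leq s\leq d$. Then some
compatible relation is $(d+1)$-elusive.
\end{lemma}

\begin{proof}
Number the coordinates of $A^{n+1}$ by $0,1,\dots,n$, and let $B=\{0,\dots,s\}$.
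For $\vz\in A^{n+1}$ and $j\in B$, let $\vz^{-j}\in A^n$ be $\vz$ with the entry
$z_j$ deleted. Define
\[
  R^+=\{\vz\in A^{n+1}\colon \vz^{-j}\in Q\text{ for all }j\in B,
  \text{ and }\vz^{-i}\in R\text{ for some }i\in B\}.
\]
For $I\subseteq\{0,\dots,d\}$, deleting a coordinate $j\in B$ from
$\chi_I(a_1\va,b_1\vb)$ leaves a tuple $\chi_{I'}(\va,\vb)$ with
$I'\subseteq[d]$ and $|I'|=|I\setminus\{j\}|$. Since $|B|\geq2$, it follows that
$\chi_I(a_1\va,b_1\vb)\in R^+$ exactly when $I\neq\emptyset$. So $R^+$ is
$(d+1)$-elusive, and it remains to show that it is compatible.

We claim that \emph{if $\vz\in R^+$ and $z_j=z_k$ for distinct $j,k\in B$, then
$\vz^{-j}\in R$.} Both $R$ and $Q$ are invariant under permutations of the first
$s$ coordinates, because their generating sets are. Take $i\in B$ with
$\vz^{-i}\in R$. If $z_i=z_j$, then $\vz^{-j}$ and $\vz^{-i}$ differ by such a
permutation, and we are done. Otherwise $i,j,k$ are distinct, and up to such
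permutations we have
\[
  \vz^{-i}=uu\vw\in R,\qquad \vz^{-j}=uv\vw\in Q,
\]
where $u=z_j=z_k$ and $v=z_i$. Lemma~\ref{lemCopy} now proves the claim.

Consequently, for each $\vz\in R^+$ at most $|A|$ indices $j\in B$ satisfy
$\vz^{-j}\notin R$. Let $f$ be a basic operation of arity $r\leq m$, and let
$\vz_1,\dots,\vz_r\in R^+$. Since $|B|>m|A|$, there is an $i\in B$ for which
$\vz_1^{-i},\dots,\vz_r^{-i}$ all lie in $R$. Deleting a coordinate commutes
with $f$, so $\vz=f(\vz_1,\dots,\vz_r)$ satisfies $\vz^{-i}\in R$, as well as
$\vz^{-j}\in Q$ for all $j\in B$. Hence $\vz\in R^+$.
\end{proof}

\begin{theorem}[Kazda and Zhuk~\cite{KZ}]\label{thmMain}
Let $\algA$ be a finite algebra whose basic operations have arity at most $m$,
where $m\geq1$. Then $\algA$ has a cube term if and only if it has a cube term
of dimension $m|A|^3$.
\end{theorem}

\begin{proof}
Assume that $\algA$ has no cube term of dimension $m|A|^3$. By
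Lemma~\ref{lemLocal}, some compatible relation is $m|A|^3$-elusive.

Whenever there is a compatible $d$-elusive relation with $d\geq m|A|^3$, take an
inclusion minimal one, with witnesses $\va,\vb$. At least $m|A|$ of the pairs
$(a_i,b_i)$, $i\in[d]$, are equal. After a permutation of the first $d$
coordinates, Lemma~\ref{lemLengthen} gives a compatible $(d+1)$-elusive
relation. Thus there are compatible $d$-elusive relations for every $d$, and by
Observation~\ref{obsBlock} the algebra has no cube term. The other implication
is trivial.
\end{proof}

\section{The bound for idempotent algebras}\label{secIdemp}

In this section all operations of $\algA$ are idempotent. Here minimal
obstructions have a simple shape, called a chipped cube in~\cite{KZ}, and this
yields a better bound. We shorten the derivation of the shape. The counting
that follows is that of~\cite{KS,KZ}.

Singletons are now subuniverses, so we may fix the last $n-d$ coordinates of a
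compatible $d$-elusive relation at their values in $\va$ and discard them. Let
$R\subseteq A^d$ be inclusion minimal among compatible $d$-elusive relations,
with witnesses $\va,\vb$. Write $\vz[i\to x]$ for $\vz$ with its $i$-th entry
changed to $x$, and put
\[
  D_i=\Sg(a_i,b_i),\qquad C_i=\{x\in D_i\colon\va[i\to x]\in R\}.
\]
Then $b_i\in C_i$ and $a_i\notin C_i$. Idempotence also gives
\begin{equation}\label{eqLine}
  \vz[i\to u],\ \vz[i\to v]\in R\quad\Longrightarrow\quad
  \vz[i\to x]\in R\ \text{ for all }x\in\Sg(u,v).
\end{equation}

\begin{lemma}\label{lemChipped}
We have $R=\prod_i D_i\setminus\prod_i(D_i\setminus C_i)$.
\end{lemma}

\begin{proof}
Minimality gives $R\subseteq\prod_i D_i$. This settles the case $d=1$, so let
$d\geq2$. Let $x\in C_i$. Then $\chi_J(\va,\vb)[i\to x]\in R$ for all
$J\subseteq[d]\setminus\{i\}$, by the definition of $C_i$ if $J=\emptyset$ and
by~\eqref{eqLine} otherwise. Applying~\eqref{eqLine} to the other coordinates
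in turn shows that $R$ contains every tuple of $\prod_j D_j$ with $i$-th entry
$x$.

Conversely, suppose that $\vect u\in R\cap\prod_i(D_i\setminus C_i)$. For each
$i$, the tuples $\va[i\to u_i]$ and $\vb$ witness that
$\{\vz\in R\colon z_i\in\Sg(u_i,b_i)\}$ is $d$-elusive. This relation therefore
equals $R$, and so $a_i\in\Sg(u_i,b_i)$. Since $\vect u[i\to b_i]\in R$, we get
$\vect u[i\to a_i]\in R$ from~\eqref{eqLine}. Changing the entries one at a
time in this way leads to $\va\in R$, a contradiction.
\end{proof}

\begin{theorem}[Kazda and Zhuk~\cite{KZ}; compare~\cite{KS}]\label{thmIdemp}
Let $\algA=(A;f_1,\dots,f_\ell)$ be a finite idempotent algebra with arities
$m_1\geq\dots\geq m_\ell\geq1$. Let $r=\min(\ell,\binom{|A|}2)$ and
$N=1+\sum_{h=1}^r(m_h-1)$, and assume that $N>2$ or $|A|>2$. If $\algA$ has a
cube term, then it has one of dimension $N$.
\end{theorem}

\begin{proof}
Suppose not. By Observation~\ref{obsBlock} and Lemma~\ref{lemLocal}, there is a
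largest $d$ for which some compatible relation is $d$-elusive, and $d\geq N$.
Take $R$ as above. Say that $f_h$ \emph{breaks} the coordinate $i$ if, for each
$j\in[m_h]$, it maps some tuple of $D_i^{m_h}$ with $j$-th entry in $C_i$ to an
element outside $C_i$.

The operation $f_h$ breaks at most $m_h-1$ coordinates. Indeed, if it broke
distinct coordinates $i_1,\dots,i_{m_h}$, we could form a matrix whose row $i_j$
is the tuple given for $i_j$ and $j$, and whose other rows $i$ are constantly
$a_i$. By Lemma~\ref{lemChipped}, the columns lie in $R$ but their image under
$f_h$ does not. On the other hand, each $i$ is broken by some $f_h$, since
otherwise $D_i^n\setminus(D_i\setminus C_i)^n$ would be compatible and
$n$-elusive for all $n$. Choose one such operation for each of the distinct
pairs $(C_i,D_i)$. If there are at most $\binom{|A|}2$ such pairs, this gives
$d\leq N-1$, a contradiction.

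It remains to count the pairs. If $d\leq2$, then $N\leq2$, so $|A|>2$ and
$d\leq\binom{|A|}2$. Let $d\geq3$. If $(a_i,b_i)=(a_j,b_j)$, then $R$ is
symmetric in $i$ and $j$, so $(C_i,D_i)=(C_j,D_j)$. As $a_i\neq b_i$ for all
$i$, it suffices to rule out opposite pairs, say $(a_2,b_2)=(b_1,a_1)$. In that
case $D_1=D_2$.

If some $x$ lies in $C_1\cap C_2$, then $\va$ and $xxb_3\dots b_d$ witness that
$\{uv\vw\in R\colon vu\vw\in R\}$ is $d$-elusive. By minimality, $R$ is
symmetric in its first two coordinates, and $\chi_{\{1,2\}}(\va,\vb)\in R$ gives
$\va\in R$, which is false. So $C_1\cap C_2=\emptyset$. Consider the compatible
relation
\[
  T=\{uv\vw\vw'\colon zv\vw\in R\text{ and }uz\vw'\in R\text{ for some }z\}.
\]
It omits $\va a_3\dots a_d$, for which $z$ would have to lie in $C_1\cap C_2$.
If we change any nonempty set of entries of this tuple to the corresponding
entries of $\vb b_3\dots b_d$, the result is in $T$: take $z=b_2$ if an entry of
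$v\vw$ was changed, and $z=b_1$ otherwise. Thus $T$ is $(2d-2)$-elusive,
contrary to the maximality of $d$.
\end{proof}

\section{Deciding cube and near unanimity terms}\label{secAlg}

We return to arbitrary finite algebras, given by the tables of their basic
operations.

\begin{corollary}[\cite{KZ}]
The existence of a cube term and the existence of a near unanimity term in a
finite algebra can both be decided in \textsf{EXPTIME}.
\end{corollary}

\begin{proof}
We may assume that $|A|\geq2$, so that $m$ is at most the size of the input. Let
$d=m|A|^3$ and let $\vect e$ list $A$. For all $\va,\vb\in A^d$, test whether
\[
  \va\vect e\in\Sg(\chi_I(\va,\vb)\vect e\colon\emptyset\neq I\subseteq[d]).
\]
If $\algA$ has a cube term, all tests succeed by Theorem~\ref{thmMain}. If all
tests succeed, the term operations that show this are idempotent. Then no
compatible relation is $d$-elusive, and Lemma~\ref{lemLocal} gives a cube term.
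The running time is $2^{O(m^2|A|^3\log|A|)}$ times a polynomial in the size of
the input.

An algebra has a near unanimity term if and only if it has a cube term and
generates a congruence distributive variety~\cite[Theorems~2.12
and~4.4]{BIMMVW}. For finite algebras, the latter property is decidable in
\textsf{EXPTIME}~\cite{FV}.
\end{proof}

\section*{Conclusions}

The bound $m|A|^3$ comes from two uses of the pigeonhole principle. One factor
$|A|^2$ counts the possible pairs $(a_i,b_i)$, and the factor $m|A|$ counts the
coordinates in a block that the arguments of one basic operation can prevent us
from deleting. The idempotent examples in~\cite{KZ} require dimension
$1+(m-1)\binom{|A|}2$. Kazda and Zhuk ask whether general algebras can require
dimension $\Omega(m|A|^3)$, and our argument does not decide this.

\end{document}
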